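\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\half}{(-\Delta)^{1/2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Moving resources and inverse-square L\'evy flights]{A logistic equation with moving resources and the optimality of inverse-square L\'evy flights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a logistic equation whose resources travel at speed $c$, and we look for the best way of dispersing among all isotropic L\'evy processes with a nonincreasing jump kernel.

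We prove that the inverse-square L\'evy flight, generated by $c\,(-\Delta)^{1/2}$:
\begin{itemize}
\item is optimal, up to a constant factor in the speed, simultaneously in all periodic habitats on the line and in all radially nonincreasing habitats in higher dimension,
\item is the only strategy with this property, up to a bounded factor in the kernel,
\item drives any given finite family of competitors to extinction, when the resource is a small perturbation of a constant by waves of speed $c$.
\end{itemize}
This gives a rigorous form of the L\'evy flight foraging hypothesis in population dynamics. The main tool is a lower bound, independent of the dispersal law, for the cost of following a moving habitat.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a population that grows logistically, disperses by random jumps and has to follow a resource that moves. We ask which law of dispersal serves it best.

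The question goes back to the L\'evy flight foraging hypothesis \cite{Vis}. According to it, natural selection should favor jumps whose length $r$ has a density proportional to $r^{-2}$. In terms of the fractional Laplacian $(-\Delta)^s$, this is the exponent $s=1/2$. The hypothesis has been examined mostly for a single searcher, and the answer depends on the notion of efficiency, see \cite{Lev,DGV}. In particular, Guinard and Korman \cite{GK} proved that intermittent inverse-square walks in the plane are nearly optimal for finding targets of all sizes at once.
\medskip

At the level of populations, Caffarelli, Dipierro and Valdinoci \cite{CDV} studied the logistic equation driven by $(-\Delta)^s$. They showed that small habitats favor small values of $s$ and large habitats favor large ones. Massaccesi and Valdinoci \cite{MV} found resources in which a nonlocal species invades a local one. Pellacci and Verzini \cite{PV} optimized the survival threshold with respect to $s$, and found that in habitats which are not too fragmented the best exponent is an extreme one. Further classes of operators are treated in \cite{DPSV,ADV}. In all these works the resource is at rest and the inverse-square law plays no special role. In fact, with a resource at rest the slower of two diffusers wins \cite{DHMP}, while a resource that varies in time can reward dispersal \cite{HMP}.

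Moving habitats are a standard model for a shifting climate \cite{BDNZ}. For nonlocal dispersal they have been studied in \cite{Cov,DSZ}, see also \cite{Vo} for the related eigenvalue problem with a drift. These papers describe survival for a given kernel. Here we optimize over the kernel, and we find that the motion of the resource singles out $s=1/2$.
\medskip

The precise setting is the following. We call \emph{admissible} an operator of the form
\[
Au(x):=-a\Delta u(x)+\frac12\int_{\R^n}\big(2u(x)-u(x+y)-u(x-y)\big)\,J(y)\,dy,
\]
where $a\ge0$, the kernel $J\ge0$ is radial and nonincreasing in $|y|$, and $\int\min\{1,|y|^2\}J(y)\,dy$ is finite. Its symbol is
\[
\psi(\xi):=a|\xi|^2+\int_{\R^n}\big(1-\cos(\xi\cdot y)\big)\,J(y)\,dy.
\]
This class contains Brownian diffusion, the usual convolution operators, all the operators $d\,(-\Delta)^s$ and their superpositions. We normalize $(-\Delta)^s$ so that its symbol is $|\xi|^{2s}$. Thus $\half$ has $a=0$ and $J(y)=\gamma_n|y|^{-n-1}$ for some $\gamma_n>0$, and its jump lengths obey the inverse-square law.

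Given a velocity $b\in\R^n$ with speed $c:=|b|>0$, we consider
\begin{equation}\label{EQ}
\partial_tu=-Au+\big(\sigma(x-bt)-u\big)\,u.
\end{equation}
The resource $\sigma$ may change sign. For simplicity, we take it smooth and bounded together with its derivatives. No constant below depends on these bounds.

\subsection{Survival in a moving habitat}

We deal with two kinds of environment:
\begin{itemize}
\item[(P)] $n=1$ and $\sigma$ is any periodic function, of any period $P$. We work on $\D:=\R/P\Z$.
\item[(R)] $n\ge2$, $\D:=\R^n$, and $\sigma$ is \emph{round} with constant $E\ge1$: for every $x\ne0$ there is a ball of radius $|x|/E$ in which $\sigma\ge\sigma(x)$.
\end{itemize}
Every radially nonincreasing resource is round with $E=1$.

In the moving frame, the linearization of \eqref{EQ} at zero is $\partial_tu=-Lu+\sigma u$, with
\[
L:=A-b\cdot\nabla.
\]
We denote its semigroup by $\Sg_t$ and we define the growth rate
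\[
\Lambda(A,b,\sigma):=\lim_{t\to+\infty}\frac1t\log\|\Sg_t\|_{L^2(\D)\to L^2(\D)}.
\]
We compare it with a quantity that involves no motion. For $d>0$, let
\[
\Gamma_\sigma(d):=\sup\left\{\int_\D\sigma f^2\,dx-d\,[f]^2:\ f\in C^\infty_0(\D),\ \int_\D f^2\,dx=1\right\},
\]
where $[f]^2:=\int_\D f\,\half f\,dx$. Our main result says that this quantity controls what any dispersal strategy can achieve.

\begin{theorem}\label{MAIN}
There exists $\kappa\in(0,1)$, which is an absolute constant in case {\rm(P)} and depends only on $n$ and $E$ in case {\rm(R)}, such that
\begin{equation}\label{CHAIN}
\Gamma_\sigma(2c)\le\Lambda\big(c\half,b,\sigma\big)\le\sup_{A\ \mathrm{admissible}}\Lambda(A,b,\sigma)\le\Gamma_\sigma(\kappa c).
\end{equation}
In particular, with $K:=2/\kappa$, every admissible $A$ satisfies
\begin{equation}\label{COMP}
\Lambda(A,b,\sigma)\le\Lambda\Big(\frac cK\half,\frac bK,\sigma\Big)=\frac1K\,\Lambda\big(c\half,b,K\sigma\big).
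\end{equation}
\end{theorem}

In biological terms, suppose that some population can follow the habitat at speed $c$, possibly with a kernel designed for that habitat. Then inverse-square flights follow it at speed $c/K$, with no information on its size or shape. For the nonlinear equation we have the following statement, in which the initial data are positive, square integrable, and smooth with bounded derivatives.

\begin{theorem}\label{LOG}
Assume {\rm(P)} or {\rm(R)}. Then:
\begin{itemize}
\item if $\Gamma_\sigma(\kappa c)<0$, then for every admissible $A$ all solutions of \eqref{EQ} tend to zero exponentially in $L^2(\D)$;
\item if $\Gamma_\sigma(2c)>0$, then there exist $f\in C_0^\infty(\D)$ and $\gamma>0$ such that, for every $C^1$ path $\zeta$ with $|\zeta'|\le c$, all solutions of
\[
\partial_tu=-c\half u+\big(\sigma(x-\zeta(t))-u\big)\,u
\]
satisfy
\[
\liminf_{T\to+\infty}\frac1T\int_0^T\!\!\int_\D f^2(x-\zeta(t))\,u(t,x)\,dx\,dt\ge\gamma.
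\]
\end{itemize}
\end{theorem}

For $n\ge2$ some condition on the shape of the habitat is needed. Indeed, a habitat made of periodic stripes parallel to $b$ is in fact at rest. In this case $A=0$ gives the growth rate $\max\sigma$, which is larger than $\Gamma_\sigma(d)$ for every $d>0$.

\subsection{The inverse-square law}

Next we determine which strategies share property \eqref{COMP}. Fix $c>0$. We say that an admissible $A$ is \emph{efficient} if there exists $K\ge1$ such that
\begin{equation}\label{EFF}
\Lambda(A',b,\sigma)\le\frac1K\,\Lambda(A,b,K\sigma)
\end{equation}
for all admissible $A'$, all $b$ with $|b|=c$, and all $\sigma$ that are periodic (if $n=1$) or radially nonincreasing (if $n\ge2$).

\begin{theorem}\label{UNI}
An admissible operator is efficient if and only if $a=0$ and there exists $C\ge1$ such that
\begin{equation}\label{INV}
\frac{1}{C\,|y|^{n+1}}\le J(y)\le\frac{C}{|y|^{n+1}}\qquad\text{for all }y\ne0.
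\end{equation}
In particular, $d\,(-\Delta)^s$ is efficient if and only if $s=1/2$.
\end{theorem}

The other exponents lose a power of the range of scales. If $n=1$ and $A=d\,(-\Delta)^s$, asking \eqref{EFF} only for sinusoidal resources with wavelengths in $[1,R]$ already forces $2K\ge R^{|s-1/2|}$, see \eqref{RATIO}.

\subsection{Competition in a periodic environment}

When the heterogeneity is weak, the constant $K$ disappears and inverse-square flights win in direct competition. Let $n\ge1$ and $\D:=\R^n/P\Z^n$. We consider a superposition of plane waves of speed $c$, namely
\begin{equation}\label{WAVE}
w(t,x):=\operatorname{Re}\sum_{k\in\mathcal K}w_k\,e^{i(k\cdot x-c|k|t)},
\end{equation}
where $\mathcal K$ is a finite nonempty subset of $\frac{2\pi}P\Z^n\setminus\{0\}$ and $w_k\in\mathbb C\setminus\{0\}$. Given $\sigma_0>0$, we take $N+1$ species that differ only in the way they move:
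\begin{equation}\label{SYS}
\partial_tu_j=-A_ju_j+\Big(\sigma_0+\eps w-\sum_{l=0}^Nu_l\Big)u_j\quad\text{in }\D,\qquad j\in\{0,\dots,N\}.
\end{equation}

\begin{theorem}\label{SEL}
Let $A_0:=c\half$, and let $A_1,\dots,A_N$ be admissible, with symbols $\psi_1,\dots,\psi_N$. Assume that, for each $j\ge1$, we have $\psi_j(\xi)/\log|\xi|\to+\infty$ as $|\xi|\to+\infty$, and $\psi_j(k)\ne c|k|$ for at least one $k\in\mathcal K$.

Then there exist $\eps_0$, $C>0$ such that, if $\eps\in(0,\eps_0)$, every solution of \eqref{SYS} with positive continuous initial data satisfies, as $t\to+\infty$,
\[
u_1,\dots,u_N\to0\ \text{ uniformly}\qquad\text{and}\qquad\limsup\|u_0(t)-\sigma_0\|_{L^\infty(\D)}\le C\eps.
\]
\end{theorem}

If $w$ contains two different wavelengths, the assumptions hold for every $A_j=d_j(-\Delta)^{s_j}$ with $d_j>0$, $s_j\in(0,1]$ and $(d_j,s_j)\ne(c,1/2)$. Hence natural selection determines both the exponent and the rate. Notice that $\eps_0$ depends on the competitors.

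The mechanism is easy to see at second order in $\eps$. A wave with wave vector $k$ increases the growth rate by an amount proportional to
\[
\frac{\psi(k)}{\psi(k)^2+c^2|k|^2},
\]
which is largest when $\psi(k)=c|k|$. Also, it is well known that $\half$ scales like a drift, see e.g.\ \cite{CV}. The difficulty in Theorem~\ref{MAIN} is to obtain a bound at all amplitudes, uniformly in the kernel, and with no loss from the number of scales in the habitat. We do not determine the best value of $K$, and we do not claim exact optimality at large amplitudes.

\subsection{Organization of the paper}

Section~\ref{S2} contains the lower bound for inverse-square flights. The upper bound is proved in Section~\ref{S3} for periodic habitats, by a multiscale argument, and in Section~\ref{S4} for round habitats, where we also complete the proofs of Theorems~\ref{MAIN} and~\ref{LOG}. Theorem~\ref{UNI} is proved in Section~\ref{S5} and Theorem~\ref{SEL} in Section~\ref{S6}.

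\section{Preliminaries and the cost of inverse-square flights}\label{S2}

Let $Y_t$ be the L\'evy process with generator $-A$, and let $X_t:=x+bt+Y_t$. The Feynman--Kac formula reads
\begin{equation}\label{FK}
\Sg_tu(x)=\EE\Big[e^{\int_0^t\sigma(X_\tau)\,d\tau}\,u(X_t)\Big].
\end{equation}
The adjoint of $\Sg_t$ is obtained by changing $b$ into $-b$. We measure the intensity of dispersal at the scale $r>0$ by
\[
h(r):=\frac a{r^2}+\int_{\R^n}\min\Big\{1,\frac{|y|^2}{r^2}\Big\}\,J(y)\,dy.
\]
For $n=1$ there is an absolute constant $C$ such that
\begin{equation}\label{PSIH}
C^{-1}h(1/|k|)\le\psi(k)\le C\,h(1/|k|)\qquad\text{for all }k\ne0.
\end{equation}
Indeed, $J$ is a superposition of the functions $\chi_{(-r,r)}$, and for these kernels both sides are comparable to $r\min\{1,k^2r^2\}$.

Upper bounds will come from the following standard observation.

\begin{lemma}\label{SUP}
Let $\varphi$ be smooth and bounded together with its derivatives, with $\inf\varphi>0$ and $L\varphi\ge(\sigma-\lambda)\varphi$. Suppose either that a function with the same properties exists for the velocity $-b$, or that $\sigma$ is even. Then $\Lambda(A,b,\sigma)\le\lambda$.
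\end{lemma}

\begin{proof}
If $\sigma$ is even, $\varphi(-x)$ works for $-b$. Since $\Sg_t\varphi\le e^{\lambda t}\varphi$, the norm of $\Sg_t$ in $L^\infty$ is at most $Ce^{\lambda t}$. The same holds for the adjoint, and therefore for the norm of $\Sg_t$ in $L^1$. We conclude by interpolation.
\end{proof}

The next inequality says that the half-Laplacian absorbs a drift.

\begin{lemma}\label{EXT}
Let $u>0$ be smooth and bounded together with its derivatives. Then, for every $f\in C_0^\infty(\D)$, $d>0$ and $b\in\R^n$,
\[
\int_\D f^2\,\frac{d\half u-b\cdot\nabla u}{u}\,dx\le\Big(d+\frac{|b|^2}d\Big)[f]^2.
\]
\end{lemma}

\begin{proof}
Let $U(x,z)$ be the bounded harmonic extension of $u$ to $\D\times(0,+\infty)$, and set $G:=\nabla\log U$. Then $\half u=-\partial_zU(\cdot,0)$ and $\operatorname{div}G=-|G|^2$. Let $F\in C_0^\infty(\D\times[0,+\infty))$ be any extension of $f$. By the Divergence Theorem,
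\[
\int_\D f^2\,\frac{\half u}u\,dx=\iint\big(2F\,\nabla F\cdot G-F^2|G|^2\big)\,dx\,dz.
\]
Also, integrating by parts in $x$,
\begin{align*}
-\int_\D f^2\,b\cdot\nabla\log u\,dx&=\iint\partial_z\big(F^2\,b\cdot\nabla_x\log U\big)\,dx\,dz=\iint2F\,(M\nabla F)\cdot G\,dx\,dz,
\end{align*}
where $M(\xi,\eta):=(\eta b,-b\cdot\xi)$ is skew-symmetric and has norm $|b|$. Completing the square in $FG$, we bound the left-hand side of the claim by
\[
\frac1d\iint|d\,\nabla F+M\nabla F|^2\,dx\,dz\le\Big(d+\frac{|b|^2}d\Big)\iint|\nabla F|^2\,dx\,dz.
\]
The infimum of the last integral over all extensions is $[f]^2$.
\end{proof}

\begin{proposition}\label{LOW}
Assume that $a=0$ and that $d_1\gamma_n\le|y|^{n+1}J(y)\le d_2\gamma_n$, with $d_2\ge d_1>0$. Then
\[
\Lambda(A,b,\sigma)\ge\Gamma_\sigma\big(d_2+c^2/d_1\big).
\]
\end{proposition}

\begin{proof}
Let $f\in C_0^\infty(\D)$ with $\int f^2=1$. Let $u:=\Sg_tu_0$, where $u_0\in L^2(\D)$ is positive, smooth and bounded together with its derivatives. By \eqref{FK}, the function $u$ has the same properties. The operator $A-d_1\half$ has a nonnegative kernel, and
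\[
\big(u(x)-u(y)\big)\Big(\frac{f^2(x)}{u(x)}-\frac{f^2(y)}{u(y)}\Big)\le\big(f(x)-f(y)\big)^2.
\]
Hence its contribution to $\int f^2Lu/u$ is at most $(d_2-d_1)[f]^2$. Using Lemma~\ref{EXT} for the remaining part of $L$, we obtain
\[
\frac d{dt}\int_\D f^2\log u\,dx\ge\int_\D\sigma f^2\,dx-\Big(d_2+\frac{c^2}{d_1}\Big)[f]^2.
\]
By Jensen's Inequality, $\exp\int f^2\log u\le\int f^2u\le\|f^2\|_{L^2}\|u\|_{L^2}$, and the claim follows.
\end{proof}

\section{A multiscale estimate for periodic habitats}\label{S3}

In this section we assume (P). For a nonnegative measure $\rho$ on $\D$, we consider the functional of Donsker and Varadhan \cite{DV},
\[
I(\rho):=\sup\left\{\int_\D\frac{L\varphi}\varphi\,d\rho:\ \varphi\in C^\infty(\D),\ \varphi>0\right\}.
\]
It is the price paid for keeping the population distributed as $\rho$ in the moving frame. The core of the paper is the following bound on this price.

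\begin{proposition}\label{KEY}
There is an absolute constant $\kappa\in(0,1)$ such that, for every admissible $A$ and every positive $f\in C^\infty(\D)$,
\[
I(f^2dx)\ge\kappa\,c\,[f]^2.
\]
\end{proposition}

We set $\ell_j:=2^{-j}P$ for $j\ge0$. We say that the index $j$, or the scale $\ell_j$, is \emph{slow} if
\[
h(\ell_j)\le\frac c{\ell_j},
\]
and \emph{fast} otherwise. At the fast scales the dispersal itself is expensive. At the slow scales the population pays for being left behind by the habitat. Since the two kinds of scale may alternate in any way, we need an estimate that is insensitive to their arrangement.

\begin{lemma}\label{SCALES}
Let $\G$ be a finite set of slow indices, and let $t_j\in[0,1]$ for $j\in\G$. Define
\[
\omega_j(y):=\min\Big\{1,\frac{2|y|}{\ell_j}\Big\}\qquad\text{and}\qquad\Theta(y):=\sum_{j\in\G}\omega_j(y)\,t_j.
\]
Then
\[
a\Big(\sum_{j\in\G}\frac{2t_j}{\ell_j}\Big)^2+\int_\R\sinh^2\Big(\frac{\Theta(y)}{12}\Big)J(y)\,dy\le128\,c\sum_{j\in\G}\frac{t_j^2}{\ell_j}.
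\]
\end{lemma}

\begin{proof}
Let $\ell_*$ be the smallest scale of $\G$. Then $a\le c\ell_*$ and $\sum_\G1/\ell_j\le2/\ell_*$. By the Cauchy--Schwarz Inequality, the first term is at most $8c\sum_\G t_j^2/\ell_j$.

Now fix $y\ne0$. We number $1,2,\dots$ the scales of $\G$ with $\ell_j\le2|y|$, starting from the largest. Separately, we number $1,2,\dots$ those with $\ell_j>2|y|$, starting from the smallest. We call $r_j(y)$ the number given to $j$, and we set
\[
\Xi(y):=\sum_{j\in\G}2^{r_j(y)/2}\,\omega_j(y)^2\,t_j^2.
\]
Each number is used at most twice, and $2\sum_{r\ge1}2^{-r/2}<5$. Thus, for any integer $R\ge0$, the Cauchy--Schwarz Inequality applied to the terms with $r_j>R$ gives
\[
\Theta\le2R+\big(5\cdot2^{-R/2}\,\Xi\big)^{1/2}.
\]
If $\Xi\le1$, we take $R:=0$ and get $\sinh^2(\Theta/12)\le\Theta^2/100\le\Xi$. If $\Xi>1$, we take $R:=\lceil2\log_2\Xi\rceil$ and get $\Theta\le6\log\Xi+5$, so that $\sinh^2(\Theta/12)\le e^{\Theta/6}\le3\,\Xi$. In both cases
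\begin{equation}\label{SINH}
\sinh^2(\Theta/12)\le3\,\Xi.
\end{equation}

It remains to integrate $\Xi$. We fix $j\in\G$ and $r\ge1$, and we recall that every slow scale $\ell$ satisfies
\begin{equation}\label{SLOW}
\int_\R\min\Big\{1,\frac{4y^2}{\ell^2}\Big\}J(y)\,dy\le\frac{4c}\ell.
\end{equation}
Consider first the set where $2|y|\ge\ell_j$ and $r_j(y)=r$, assuming it is not empty. Let $\ell$ be the $r$-th scale of $\G$ counted upward, with $\ell_j$ as the first. On this set $2|y|\ge\ell\ge2^{r-1}\ell_j$. So, by \eqref{SLOW}, the integral of $\omega_j^2J$ over it is at most $4c/\ell\le8c\,2^{-r}/\ell_j$.

Consider then the set where $2|y|<\ell_j$ and $r_j(y)=r$, and let $\ell$ be the $r$-th scale of $\G$ counted downward. On this set $2|y|<\ell\le2^{1-r}\ell_j$, so the integral of $\omega_j^2J$ is at most $(\ell/\ell_j)^2\,4c/\ell\le8c\,2^{-r}/\ell_j$.

Summing over $r$, we find that $\int2^{r_j/2}\omega_j^2J\,dy\le40c/\ell_j$. Together with \eqref{SINH}, this bounds the second term by $120c\sum_\G t_j^2/\ell_j$.
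\end{proof}

In the next proof we average over translations of a dyadic grid, a familiar device in harmonic analysis, see e.g.\ \cite{Pet}.

\begin{proof}[Proof of Proposition~\ref{KEY}]
We write $\rho:=f^2$, $I:=I(\rho\,dx)$ and $\delta_yg(x):=g(x+y)-g(x)$. With Fourier coefficients normalized so that $\int f^2=\sum|\hat f(k)|^2$, we have $[f]^2=\sum|k|\,|\hat f(k)|^2$, and we set
\[
\E:=a\int_\D(f')^2\,dx+\frac12\int_\D\!\int_\R(\delta_yf)^2J(y)\,dy\,dx=\sum_k\psi(k)\,|\hat f(k)|^2.
\]

\emph{Step 1: test functions.} We take $\varphi:=fe^{\pm g}$ in the definition of $I$, with the sign opposite to that of $b$. Since $\rho/\varphi=fe^{\mp g}$, the symmetry of $A$ gives
\begin{equation}\label{TEST}
I\ge\E+c\int_\D\rho\,g'\,dx-a\int_\D\rho\,(g')^2\,dx-\int_\D\!\int_\R f(x)f(x+y)\big(\cosh\delta_yg(x)-1\big)J(y)\,dy\,dx.
\end{equation}
By mollification and dominated convergence, this holds for all Lipschitz periodic $g$.

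Fix $\theta\in[0,P)$, and let $\mathcal Q_j$ be the partition into the intervals $\theta+[m\ell_j,(m+1)\ell_j)$, with $m\in\Z$. For $Q\in\mathcal Q_j$, with left and right halves $Q^-$ and $Q^+$, we define
\[
\alpha_Q:=\frac{\int_{Q^-}\rho-\int_{Q^+}\rho}{\int_Q\rho}\in[-1,1].
\]
Let $\alpha_j$ be the function equal to $\alpha_Q$ on each $Q\in\mathcal Q_j$. Let $g_j$ be the function that vanishes at the endpoints of each such $Q$, equals $\alpha_Q$ at its midpoint, and is affine on each half. Then $|g_j'|=2|\alpha_j|/\ell_j$ and
\begin{equation}\label{GAIN}
\int_\D\rho\,g_j'\,dx=\frac{2N_j}{\ell_j},\qquad\text{where }N_j:=\int_\D\rho\,\alpha_j^2\,dx.
\end{equation}
Moreover,
\begin{equation}\label{INC}
|\delta_yg_j(x)|\le\omega_j(y)\big(|\alpha_j(x)|+|\alpha_j(x+y)|\big).
\end{equation}
This is clear when $x$ and $x+y$ lie in the same interval. Otherwise, each of the two points is within distance $|y|$ of an endpoint of its own interval, and \eqref{INC} follows again.
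\medskip

\emph{Step 2: the slow scales.} Let $\G$ be a finite set of slow indices and $\eps\in(0,1/24]$. We use \eqref{TEST} with $g:=\eps\sum_\G g_j$. Let $\Theta(x,y):=\sum_\G\omega_j(y)|\alpha_j(x)|$ and $Z(x,y):=\cosh(2\eps\Theta(x,y))-1$. By \eqref{INC} and convexity,
\[
\cosh\delta_yg(x)-1\le\tfrac12Z(x,y)+\tfrac12Z(x+y,-y).
\]
The two terms give the same contribution to the last integral in \eqref{TEST}. In addition,
\[
f(x)f(x+y)\,Z\le\tfrac14(\delta_yf)^2+\rho(x)\,(Z+Z^2),
\]
and
\[
Z+Z^2\le\sinh^2(2\eps\Theta)\le(24\eps)^2\sinh^2(\Theta/12).
\]
Now we apply Lemma~\ref{SCALES} at each point $x$, with $t_j:=|\alpha_j(x)|$. Recalling \eqref{GAIN}, we obtain
\[
I\ge\frac\E2+\big(2\eps-C_0\eps^2\big)\,c\sum_{j\in\G}\frac{N_j}{\ell_j},\qquad C_0:=128\cdot24^2.
\]
We choose $\eps:=1/C_0$ and let $\G$ exhaust the slow indices. In this way, for every $\theta$,
\begin{equation}\label{STEP2}
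I\ge\frac\E2+\frac c{C_0}\sum_{j\ \mathrm{slow}}\frac{N_j}{\ell_j}.
\end{equation}

\emph{Step 3: from $\rho$ to $f$.} Let $\Pi_j$ be the operator of averaging on the intervals of $\mathcal Q_j$, and let
\[
e_j:=\big\|f-\sqrt{\Pi_j\rho}\big\|_{L^2(\D)},\qquad v_j:=\|f-\Pi_jf\|^2_{L^2(\D)}.
\]
We have $v_j\le e_j^2$, since $\Pi_j$ is an orthogonal projection. We also have
\[
e_j^2=2\int_\D\big(\Pi_j\rho-\Pi_jf\,\sqrt{\Pi_j\rho}\,\big)\,dx\le2v_j,
\]
since $\sqrt{\Pi_j\rho}\ge\Pi_jf$.

On the halves of $Q\in\mathcal Q_j$, it holds that $\Pi_{j+1}\rho=(1\pm\alpha_Q)\,\Pi_j\rho$. As $|\sqrt{1\pm\alpha}-1|\le|\alpha|$, the triangle inequality gives $e_j\le e_{j+1}+\sqrt{N_j}$. Consequently,
\[
\frac{e_j^2}{\ell_j}\le\frac34\,\frac{e_{j+1}^2}{\ell_{j+1}}+\frac{3N_j}{\ell_j}.
\]
We use this for the slow indices, and $e_j^2\le2v_j$ for the fast ones. The series $\sum e_j^2/\ell_j$ converges because $f$ is smooth, so we can absorb one term and find that
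\begin{equation}\label{STEP3}
\sum_{j\ge0}\frac{v_j}{\ell_j}\le\sum_{j\ge0}\frac{e_j^2}{\ell_j}\le12\sum_{j\ \mathrm{slow}}\frac{N_j}{\ell_j}+8\sum_{j\ \mathrm{fast}}\frac{v_j}{\ell_j}.
\end{equation}

\emph{Step 4: the fast scales.} The average of $v_j$ over $\theta\in[0,P)$ is
\[
\bar v_j=\sum_{k\ne0}\Big(1-\frac{\sin^2(k\ell_j/2)}{(k\ell_j/2)^2}\Big)|\hat f(k)|^2,
\]
which is comparable, with absolute constants, to $\sum_k\min\{1,k^2\ell_j^2\}\,|\hat f(k)|^2$. For each frequency $k\ne0$ there is $j\ge0$ with $1/2<|k|\ell_j\le1$. Therefore
\begin{equation}\label{STEP4A}
[f]^2\le C\sum_{j\ge0}\frac{\bar v_j}{\ell_j}.
\end{equation}
If $j$ is fast, then
\[
\frac c{\ell_j}\min\{1,k^2\ell_j^2\}\le h(\ell_j)\min\{1,k^2\ell_j^2\}\le h(1/|k|).
\]
As $j$ varies, the left-hand side decays geometrically on both sides of the scale $1/|k|$. Hence its sum over the fast indices is at most four times its largest value among them, and so at most $4h(1/|k|)$. By \eqref{PSIH},
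\begin{equation}\label{STEP4B}
c\sum_{j\ \mathrm{fast}}\frac{\bar v_j}{\ell_j}\le C\,\E.
\end{equation}
We multiply \eqref{STEP3} by $c$ and average in $\theta$. Then \eqref{STEP2}, \eqref{STEP4A} and \eqref{STEP4B} give $c\,[f]^2\le CI$, with $C$ absolute.
\end{proof}

\begin{proposition}\label{PER}
In case {\rm(P)}, we have $\Lambda(A,b,\sigma)\le\Gamma_\sigma(\kappa c)$ for every admissible $A$.
\end{proposition}

\begin{proof}
For a probability measure $\rho$ on $\D$ and $g\in C^\infty(\D)$, let
\[
\Phi(\rho,g):=\int_\D\big(\sigma-e^{-g}Le^g\big)\,d\rho.
\]
This is affine and weakly continuous in $\rho$, which ranges in a compact convex set. It is convex in $g$, because
\[
-e^{-g}Le^g=a\big(g''+(g')^2\big)+bg'+\frac12\int_\R\big(e^{\delta_yg}+e^{\delta_{-y}g}-2\big)J(y)\,dy.
\]
Under these conditions the minimax theorem \cite{Fan} states that $\inf_g\max_\rho\Phi=\max_\rho\inf_g\Phi$. Thus, for some probability measure $\rho$,
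\[
\lambda:=\inf_{\varphi>0}\,\max_\D\Big(\sigma-\frac{L\varphi}\varphi\Big)=\int_\D\sigma\,d\rho-I(\rho).
\]
Let $f_\eta^2$ be the convolution of $\rho$ with the periodic heat kernel at time $\eta>0$. Since $L$ commutes with translations, $I(f_\eta^2dx)\le I(\rho)$. So Proposition~\ref{KEY} gives
\[
\lambda\le\liminf_{\eta\to0}\Big(\int_\D\sigma f_\eta^2\,dx-\kappa c\,[f_\eta]^2\Big)\le\Gamma_\sigma(\kappa c).
\]
The same bound holds for $-b$, and the claim follows from Lemma~\ref{SUP}.
\end{proof}

\section{Round habitats and proofs of Theorems~\ref{MAIN} and~\ref{LOG}}\label{S4}

For $n\ge2$, the role of Proposition~\ref{KEY} is played by an inequality of Hardy type, with a constant that does not depend on $A$.

\begin{proposition}\label{HARDY}
Let $n\ge2$. There exists $\kappa_0>0$, depending only on $n$, such that for every admissible $A$ and every bounded $\sigma$,
\[
\Lambda(A,b,\sigma)\le\sup_{x\ne0}\Big(\sigma(x)-\frac{\kappa_0c}{|x|}\Big).
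\]
\end{proposition}

\begin{proof}
We use the fact that the law of $Y_t$ is a mixture of the Dirac mass at the origin and of uniform distributions on balls centered at the origin \cite{Wat}.

Let $\delta>0$ and $W(x):=(\delta+|x|)^{-3/2}$. The average of $W$ over any ball $B_r(p)$ is at most $CW(p)$, with $C$ depending only on $n$. This is clear if $r\le(\delta+|p|)/2$. For larger $r$, the average does not exceed the one over $B_r(0)$, which is at most $Cr^{-3/2}$ since $n>3/2$. As a consequence,
\[
\EE\,W(X_t)\le C\,W(x+bt).
\]
Let $\mathcal RV(x):=\EE\int_0^\infty V(X_t)\,dt$. Then $\mathcal RW$ is bounded in $\R^n$. If $x\cdot b\ge0$, we have $|x+bt|\ge(|x|+ct)/\sqrt2$, and therefore
\[
\mathcal RW(x)\le\frac{C_1}{c\,(\delta+|x|)^{1/2}},
\]
with $C_1$ depending only on $n$. Given $R>0$, we set
\[
V_+(x):=\frac{c}{2C_1(\delta+|x|)}\,\chi_{\{x\cdot b\ge0,\ |x|\le R\}}(x),\qquad V_-(x):=V_+(-x).
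\]
Then $V_+\,\mathcal RW\le W/2$, and $V_+\le C'W$ for some finite $C'$. By induction, the operator $u\mapsto\mathcal R(V_+u)$, applied $m\ge1$ times to the constant $1$, gives at most $2^{1-m}C'\,\mathcal RW$. Expanding the exponential and using the Markov property, we conclude that
\[
H:=\sup_{x\in\R^n}\EE\,e^{\int_0^\infty V_+(X_t)\,dt}\le1+2C'\sup\mathcal RW<+\infty.
\]
By reflection, the same bound holds for $V_-$ with the velocity $-b$. This means that the semigroup with potential $V_-$ and velocity $b$ has norm at most $H$ in $L^1$.

Let $\tilde\Sg_t$ be the semigroup with potential $(V_++V_-)/2$. By \eqref{FK} and the Cauchy--Schwarz Inequality,
\[
|\tilde\Sg_tu(x)|^2\le H\;\EE\Big[e^{\int_0^tV_-(X_\tau)\,d\tau}\,u(X_t)^2\Big].
\]
Integrating in $x$, we see that $\tilde\Sg_t$ has norm at most $H$ in $L^2$, for all $t$.

Now let $\kappa_0:=1/(8C_1)$, let $\lambda$ be the supremum in the statement, and choose $\delta>0$ so small that $\sigma-\lambda\le\kappa_0c/\delta$. Then
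\[
\sigma-\lambda\le\kappa_0c\,\min\Big\{\frac1\delta,\frac1{|x|}\Big\}\le\frac{2\kappa_0c}{\delta+|x|}\le\frac{V_++V_-}2+\frac{2\kappa_0c}R.
\]
Hence $\Lambda(A,b,\sigma)\le\lambda+2\kappa_0c/R$, and we send $R\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
The first inequality in \eqref{CHAIN} is Proposition~\ref{LOW} with $d_1=d_2=c$, and the second is obvious. In case (P), the third is Proposition~\ref{PER}.

In case (R), we fix $f_0\in C_0^\infty(B_1)$ with $\int f_0^2=1$. Given $x\ne0$, we translate and rescale $f_0$ so that it is supported in a ball of radius $|x|/E$ in which $\sigma\ge\sigma(x)$. This gives
\[
\Gamma_\sigma(d)\ge\sigma(x)-\frac{dE\,[f_0]^2}{|x|}.
\]
So Proposition~\ref{HARDY} yields the third inequality for any $\kappa\le\kappa_0/(E[f_0]^2)$.

Finally, $\Gamma_\sigma(\kappa c)=\Gamma_\sigma(2c/K)$. Thus the inequality in \eqref{COMP} follows from \eqref{CHAIN}, used at the speeds $c$ and $c/K$. The equality is a rescaling of time.
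\end{proof}

\begin{proof}[Proof of Theorem~\ref{LOG}]
In the moving frame, a solution of \eqref{EQ} lies below the solution of the linearized equation with the same initial datum. Hence the first claim follows from \eqref{CHAIN}.

For the second, we choose $f$ with $\int f^2=1$ and $\gamma:=\int\sigma f^2-2c[f]^2>0$. The function $v(t,x):=u(t,x+\zeta(t))$ is positive, bounded and smooth in $x$. By Lemma~\ref{EXT}, with $d:=c$ and $b:=\zeta'(t)$,
\[
\frac d{dt}\int_\D f^2\log v\,dx\ge\gamma-\int_\D f^2v\,dx.
\]
We integrate over $(0,T)$ and use that $\int f^2\log v$ is bounded from above.
\end{proof}

\section{Barriers and proof of Theorem~\ref{UNI}}\label{S5}

The sufficiency of \eqref{INV} is a consequence of the previous results. For the necessity, we test \eqref{EFF} on habitats that have only one scale.

\begin{proof}[Proof of Theorem~\ref{UNI}]
Suppose that $a=0$ and that \eqref{INV} holds. By Proposition~\ref{LOW}, there exists $d>0$, independent of $\sigma$, such that
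\[
\frac1K\,\Lambda(A,b,K\sigma)\ge\frac1K\,\Gamma_{K\sigma}(d)=\Gamma_\sigma(d/K).
\]
If $K\ge d/(\kappa c)$, then \eqref{EFF} follows from Theorem~\ref{MAIN}.

Conversely, let $A$ be efficient. Taking $A':=c\half$, we have
\begin{equation}\label{EFF2}
\Gamma_\sigma(2c)\le\frac1K\,\Lambda(A,b,K\sigma).
\end{equation}
We claim that there exists $C\ge1$ such that
\begin{equation}\label{HR}
\frac1{Cr}\le h(r)\le\frac Cr\qquad\text{for all }r>0.
\end{equation}

\emph{The case $n=1$.} Let $k>0$ and $\sigma:=\eps\cos kx$. Using a multiple of $1+\eps\cos(kx)/(2ck)$ as a test function, we find that
\[
\Gamma_\sigma(2c)\ge\frac{\eps^2}{4ck}+O(\eps^3).
\]
Since $b\ne0$, the operator $L$ is invertible on trigonometric polynomials with zero mean. Let $\varphi_1:=L^{-1}\cos kx$. The mean of $\varphi_1\cos kx$ is
\[
\lambda_2:=\frac{\psi(k)}{2\,(\psi(k)^2+c^2k^2)}.
\]
Let also $\varphi_2:=L^{-1}(\varphi_1\cos kx-\lambda_2)$ and $\varphi:=1+\eps\varphi_1+\eps^2\varphi_2$. Then $(\sigma-L)\varphi=\eps^2\lambda_2+O(\eps^3)$, and Lemma~\ref{SUP} gives $\Lambda(A,b,\sigma)\le\eps^2\lambda_2+O(\eps^3)$.

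We use this with $K\eps$ in place of $\eps$, insert it into \eqref{EFF2} and send $\eps\to0$. We obtain that $\psi(k)>0$ and
\begin{equation}\label{RATIO}
\frac{\psi(k)}{ck}+\frac{ck}{\psi(k)}\le2K.
\end{equation}
By \eqref{PSIH}, this proves \eqref{HR}.
\medskip

\emph{The case $n\ge2$.} Given $r$, $\mu>0$, let $\sigma$ be smooth and radially nonincreasing, equal to $C_2c/r$ in $B_{r/2}$ and to $-\mu$ outside $B_r$. If $C_2$ is large, depending only on $n$, then $\Gamma_\sigma(2c)>0$ for every $\mu$. Thus $\Lambda(A,b,K\sigma)>0$ for every $\mu$, by \eqref{EFF2}.

It follows that no $\varphi$ which is smooth, bounded together with its derivatives and bounded away from zero can satisfy
\begin{equation}\label{NOBAR}
L\varphi\ge\frac{KC_2c}r\,\varphi\qquad\text{in }B_r.
\end{equation}
Otherwise, for large $\mu$ we would have $L\varphi\ge K\sigma\varphi$ in $\R^n$, against Lemma~\ref{SUP}.

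We try two functions. First, let $\eta\in C_0^\infty(\R^n)$ be equal to $1-|x|^2/25$ in $B_4$, with $0\le\eta\le9/25$ outside $B_4$. If $x\in B_1$, the mean of $\eta$ over $\partial B_t(x)$ equals $\eta(x)-t^2/25$ for $t\le3$, and it is at most $\eta(x)-3/25$ for $t>3$. Hence $\varphi:=1+\eta(x/r)$ satisfies
\[
L\varphi\ge\frac{h(r)}{25}-\frac cr\qquad\text{in }B_r.
\]
Since $\varphi\le2$ and \eqref{NOBAR} fails, we get the upper bound in \eqref{HR}.

Second, let $\beta\in C_0^\infty(\R)$ with $\beta(t)=t$ in $[-1,1]$, and let
\[
\varphi(x):=\exp\Big(-2KC_2\,\beta\Big(\frac{x\cdot b}{cr}\Big)\Big).
\]
Then $|A\varphi|\le C_3\,h(r)\,\varphi$, with $C_3$ independent of $r$, while $-b\cdot\nabla\varphi=2KC_2c\,\varphi/r$ in $B_r$. Since \eqref{NOBAR} fails, $C_3\,h(r)\ge KC_2c/r$. This completes the proof of \eqref{HR}.
\medskip

\emph{Conclusion.} Sending $r\to0$ in \eqref{HR} we get $a=0$. Since $J$ is nonincreasing, $h(|y|)$ is at least a constant times $|y|^nJ(y)$, which gives the upper bound in \eqref{INV}.

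Now let $\tau\in(0,1)$. The region $\{|y|<\tau r\}$ contributes at most $\tau^2h(\tau r)\le C\tau/r$ to $h(r)$. The region $\{|y|>r/\tau\}$ contributes at most $h(r/\tau)\le C\tau/r$. With $\tau:=1/(4C^2)$, the remaining annulus therefore contributes at least $1/(2Cr)$. By monotonicity, $J(y)\,|B_{r/\tau}|\ge1/(2Cr)$ when $|y|=\tau r$, which is the lower bound in \eqref{INV}.
\end{proof}

\section{Natural selection and proof of Theorem~\ref{SEL}}\label{S6}

The proof has three steps. We show that all densities become nearly constant in space, that their oscillation is of order $\eps$, and that the oscillation works in favor of $u_0$.

\begin{proof}[Proof of Theorem~\ref{SEL}]
We denote by $\langle\cdot\rangle$ the mean over $\D$, and we set
\[
p_j:=\langle u_j\rangle,\qquad z_j:=\frac{u_j}{p_j}-1,\qquad q:=\sum_jp_j-\sigma_0,
\]
\[
H:=\sigma_0+\eps w-\sum_ju_j=\eps w-q-\sum_jp_jz_j.
\]
Since $\langle z_j\rangle=\langle w\rangle=0$, we have $\langle H\rangle=-q$, and \eqref{SYS} gives
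\begin{equation}\label{PZ}
\begin{split}
&p_j'=p_j\big(\langle Hz_j\rangle-q\big),\qquad q'=-(\sigma_0+q)\,q+\sum_jp_j\langle Hz_j\rangle,\\
&\partial_tz_j+A_jz_j=(1+z_j)\big(H+q-\langle Hz_j\rangle\big).
\end{split}
\end{equation}

We begin with some a priori bounds. The growth of $\psi_j$ implies that $e^{-tA_j}$ has a smooth kernel on $\D$ for every $t>0$. This kernel is positive near the origin, so it is positive everywhere at some time $T_0$, by the semigroup property. In particular, $e^{-tA_j}$ decays exponentially in $L^\infty$ on functions with zero mean.

Let $\eps\|w\|_{L^\infty}\le\sigma_0/2$. By comparison, $u_j\le2\sigma_0$ for large $t$, so that $H$ is bounded. Hence $u_j(t)$ is comparable to $e^{-T_0A_j}u_j(t-T_0)$, and so $\sup u_j\le C\inf u_j$. The total mass $p:=\sum p_j$ then satisfies $p'\ge p\,(\sigma_0/2-Cp)$. In conclusion, for all large $t$,
\begin{equation}\label{APR}
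|H|\le C,\qquad C^{-1}\le1+z_j\le C,\qquad C^{-1}\le\sum_jp_j\le C,
\end{equation}
with $C$ independent of $\eps$ and of the solution.

We will also use the following compactness property. If $z$ and $\partial_tz+A_jz$ are bounded, then $z(t)=e^{-\tau A_j}z(t-\tau)+O(\tau)$ for every $\tau>0$. Thus $z$ has a modulus of continuity in $(t,x)$ that depends only on these bounds and on $A_j$. Limits of such functions solve the limit equations in the sense of Duhamel's formula.

For a solution of \eqref{SYS}, we define
\[
\delta:=\limsup_{t\to+\infty}\Big(|q(t)|+\sum_j\|z_j(t)\|_{L^\infty}\Big).
\]

\emph{Step 1: $\delta\to0$ as $\eps\to0$, uniformly among solutions.} If not, we translate in time and pass to the limit. We obtain a solution of \eqref{PZ} with $\eps=0$, defined for all $t\in\R$ and satisfying \eqref{APR}, for which $(q,z)$ does not vanish at $t=0$. Each $p_j$ is either positive or identically zero.

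Fix $t_0\in\R$ and let $c_j:=\sigma_0\,p_j(t_0)/\sum_lp_l(t_0)$. With $u_j=p_j(1+z_j)$, we define
\[
\mathcal F(t):=\sum_{j:\ c_j>0}\Big\langle u_j-c_j-c_j\log\frac{u_j}{c_j}\Big\rangle\ge0.
\]
By Jensen's Inequality, $e^{-\tau A_j}$ does not decrease the mean of the logarithm. Hence $\langle\log u_j\rangle'\ge\langle H\rangle$, and
\[
\mathcal F'\le\Big\langle H\Big(\sum_ju_j-\sigma_0\Big)\Big\rangle=-\langle H^2\rangle.
\]
Consequently,
\begin{equation}\label{LYA}
\int_{t_0}^\infty\langle H^2\rangle\,dt\le\mathcal F(t_0).
\end{equation}
At time $t_0$ we have $u_j/c_j=(1+z_j)(1+q/\sigma_0)$, so $\mathcal F(t_0)$ is bounded independently of $t_0$. Thus $H\in L^2(\R\times\D)$. Being uniformly continuous, $H$ tends to zero uniformly as $t\to-\infty$, and so does $q=-\langle H\rangle$.

The right-hand side of the equation for $z_j$ has zero mean and is bounded by $C\|H(t)\|_{L^\infty}$. By Duhamel's formula, also $z_j\to0$ as $t\to-\infty$. Therefore $\mathcal F(t_0)\to0$ as $t_0\to-\infty$, and \eqref{LYA} gives $H\equiv0$. Then $q\equiv0$ and $z_j\equiv0$, which is a contradiction.
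\medskip

\emph{Step 2: $\delta\le C\eps$ for small $\eps$.} If not, there are solutions along which $\eps\to0$ and $\delta/\eps\to+\infty$. By Step 1, also $\delta\to0$. We translate to large times at which the quantity defining $\delta$ is at least $\delta/2$, and we divide $q$ and $z_j$ by $\delta$.

Since $p_j'=O(\delta)$, the masses converge to constants $p_j\ge0$ with $\sum p_j=\sigma_0$. The limit $(Q,Z)$ of the rescaled functions is nonzero and bounded for $t\in\R$, it has $\langle Z_j\rangle=0$, and it solves
\begin{equation}\label{HOM}
Q'=-\sigma_0Q,\qquad\partial_tZ_j+A_jZ_j=-\sum_lp_lZ_l.
\end{equation}
The first equation gives $Q\equiv0$. For each frequency $k\ne0$,
\[
\frac12\frac d{dt}\sum_jp_j|\hat Z_j(k)|^2\le-\Big(\min_j\psi_j(k)\Big)\sum_jp_j|\hat Z_j(k)|^2,
\]
and the minimum is positive. As the solution is bounded for negative times, $p_jZ_j\equiv0$ for every $j$. Then $\partial_tZ_j+A_jZ_j=0$, and $Z_j\equiv0$ for the same reason. This contradiction proves the claim, and it also shows that \eqref{HOM} has no nonzero bounded solution on $\R$ with $\langle Z_j\rangle=0$.
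\medskip

\emph{Step 3: selection.} Consider any sequence of solutions with $\eps\to0$, translated to sufficiently large times. By Step 2, up to a subsequence, $p_j$ converges to a constant as above, and $z_j/\eps$ converges locally uniformly to a bounded solution, with zero mean, of
\[
\partial_tZ_j+A_jZ_j=Y:=\tilde w-\sum_lp_lZ_l.
\]
Here $\tilde w$ is of the form \eqref{WAVE}, with $|\tilde w_k|=|w_k|$. By Step 2 such a solution is unique, so we can compute it. Writing $\omega_k:=c|k|$, we have
\[
Y=\operatorname{Re}\sum_{k\in\mathcal K}y_k\,e^{i(k\cdot x-\omega_kt)},\qquad Z_j=\operatorname{Re}\sum_{k\in\mathcal K}\frac{y_k\,e^{i(k\cdot x-\omega_kt)}}{\psi_j(k)-i\omega_k},
\]
where
\[
y_k:=\tilde w_k\Big(1+\sum_l\frac{p_l}{\psi_l(k)-i\omega_k}\Big)^{-1},\qquad\frac{|w_k|}{1+\sigma_0/\omega_k}\le|y_k|\le|w_k|.
\]
The only interactions between different waves come from pairs $k$, $-k$, and they oscillate in time with frequency $2\omega_k$. Since $\psi_0(k)=\omega_k$, we find that
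\begin{align*}
\int_0^T\langle Y(Z_0-Z_j)\rangle\,dt&=\frac T2\sum_{k\in\mathcal K}|y_k|^2\Big(\frac1{2\omega_k}-\frac{\psi_j(k)}{\psi_j(k)^2+\omega_k^2}\Big)+O(1)\\
&=\frac T4\sum_{k\in\mathcal K}\frac{|y_k|^2\,(\psi_j(k)-\omega_k)^2}{\omega_k\,(\psi_j(k)^2+\omega_k^2)}+O(1).
\end{align*}
The remainder is bounded uniformly in $T$, in the masses and in the phases. By assumption, the last sum has a positive lower bound for each $j\ge1$. So we can fix $T$ for which the integral is at least $2$, for all $j\ge1$ and all possible limits.

By \eqref{PZ}, we have $(\log(p_0/p_j))'=\langle H(z_0-z_j)\rangle$. After division by $\eps^2$, the right-hand side converges to $\langle Y(Z_0-Z_j)\rangle$ along the sequences above. Arguing by contradiction, we obtain $\eps_0>0$ such that, if $\eps\in(0,\eps_0)$, every solution satisfies
\[
\log\frac{p_0}{p_j}(t+T)\ge\log\frac{p_0}{p_j}(t)+\eps^2
\]
for all $j\ge1$ and all large $t$. Since $p_0$ is bounded, $p_j\to0$, and by \eqref{APR} $u_j\to0$ uniformly. The estimate on $u_0=p_0(1+z_0)$ now follows from Step 2.
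\end{proof}

\end{document}
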